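# Minimal cost of full transmission and reflection through a disordered medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Full transmission through a diffusive medium has been demonstrated by measuring its entire scattering matrix. In this Letter, we determine how little needs to be measured. For a thick sample with $N\gg1$ channels, $k$ successive shots yield a transmission $1-y_k^2$, where $y_k$ is the smallest positive zero of a Legendre polynomial or of its derivative. No protocol with $k$ rounds and $o(N)$ shots does better. Fifteen shots give 99%. When the transmitted fields are recorded with noise, transparency sets in at a sharp energy threshold of $2N\ln(L/l^*)$ photons, whatever the number of shots. A linear feedback rule attains this threshold.

---

A layer of paint, a dirty metal wire and a perforated plate all obey Ohm's law. A slab of thickness $L$ and transport mean free path $l^*$ transmits a fraction of order $l^*/L$ of the incident flux. This figure is only an average over incident waves. The transmission eigenvalues follow a bimodal law [1–3], so an opaque lossless slab has open channels alongside a majority of closed ones. The wavefronts that excite them are specific to each sample and must be found by experiment.

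Gérardin *et al.* [4] found them by measuring the whole scattering matrix $\mathbf S$ of an elastic waveguide. They observed the bimodal law and, after correcting $\mathbf S$ for noise, obtained full transmission and reflection. Theory also describes the effect of incomplete channel control [5] and the field inside the sample [6].

Cheaper routes are known. Focusing through a thick slab yields a total transmission of $2/3$ [7]. Iterated time reversal [8] goes further and has been implemented in optics [9,10]. Krylov methods accelerate it [11], and Jin *et al.* [12] found numerically that a few conjugate-gradient steps give a highly transmitting wavefront. Photon budgets have been analyzed for focusing [13,14]. In numerical linear algebra, adaptive matrix–vector algorithms have been bounded by information arguments [15] and by reduction to block Krylov methods [16–18], and we borrow both ideas. To our knowledge, neither the best transmission reachable after a given number of rounds nor the least energy needed to open a channel has been determined.

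In this Letter, we obtain both quantities. Each result consists of an explicit protocol and a proof that no other protocol does better. The proofs are given in the Supplemental Material.

We consider a lossless reciprocal medium with $N$ channels on each side. Its scattering matrix can be written as [3]

$$
\mathbf S=\begin{pmatrix}\mathbf r&\mathbf t^{\mathsf T}\\ \mathbf t&\mathbf r'\end{pmatrix}
=\begin{pmatrix}\mathbf u&0\\0&\mathbf v\end{pmatrix}
\begin{pmatrix}-\mathbf y&\boldsymbol\tau\\ \boldsymbol\tau&\mathbf y\end{pmatrix}
\begin{pmatrix}\mathbf u^{\mathsf T}&0\\0&\mathbf v^{\mathsf T}\end{pmatrix},
\tag{1}
$$

with $\mathbf T=\mathrm{diag}(T_n)$, $\boldsymbol\tau=\mathbf T^{1/2}$ and $\mathbf y=(1-\mathbf T)^{1/2}$. Our protocols work for any unitary $\mathbf u$ and $\mathbf v$. Their optimality is proved in the standard isotropic ensemble, where $\mathbf u$ and $\mathbf v$ are independent and Haar distributed [3,19]. The experimenter may know the $T_n$.

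As $N\to\infty$, the distribution of the $T_n$ is assumed to converge to a probability measure $\rho$ with infinite support. Its mean is $\delta=\lim g/N\simeq l^*/L$, where $g=\sum_nT_n$. The *thick limit* is $\delta\to0$, taken after $N\to\infty$. We use the bimodal law only as the weak limit

$$
\frac{T\rho(dT)}{\delta}\longrightarrow\frac{dT}{2\sqrt{1-T}}\qquad(\delta\to0).
\tag{2}
$$

A *shot* consists of sending a wavefront from either side, or from both, and recording the outgoing fields. A *round* is a set of shots chosen using only the records of earlier rounds. A protocol may process its records in any way, and it ends by proposing a wavefront $\mathbf a$ on the left side. Let $\boldsymbol\xi=\mathbf u^{\mathsf T}\mathbf a$. The distribution of incident power over the eigenchannels, $\mu_{\mathbf a}$, has weight $|\xi_n|^2/\|\boldsymbol\xi\|^2$ at $T_n$. Its mean is the transmission $\mathcal T=\|\mathbf{ta}\|^2/\|\mathbf a\|^2$.

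We first neglect noise. Consider $k$ rounds with $M$ shots in total, and let $N\to\infty$ with $k$ fixed and $M/N\to0$. *The accessible power distributions are exactly the probability measures*

$$
\mu(dT)=w(T)\,\rho(dT),\qquad w\ \text{a polynomial of degree}\le k,\quad w\ge0\ \text{on }[0,1].
\tag{3}
$$

More precisely, for every protocol, the distance from $\mu_{\mathbf a}$ to this set, in a metric for weak convergence, tends to zero in probability. Conversely, every member of the set is reached with at most two shots per round.

Let $\mathcal T_k^+$ and $\mathcal T_k^-$ be the largest and smallest transmissions allowed by Eq. (3). For $k\ge1$, the thick limit gives

$$
\mathcal T_k^+\longrightarrow1-y_k^2,\qquad
\frac{\mathcal T_k^-}{\delta}\longrightarrow\frac{2}{(k+1)(k+2)} .
\tag{4}
$$

Here $y_k$ is the smallest positive zero of the Legendre polynomial $P_{k+1}$ for odd $k$, and of its derivative $P'_{k+1}$ for even $k$. For large $k$, $y_k\simeq\pi/(2k+3)$.

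Both limits are attained with one shot per round. For transmission, one iterates phase conjugation through the sample and forms a fixed linear combination of the stored fields. For $k=3$, for instance, the optimum is $\mathbf a=(\mathbf t^\dagger\mathbf t-0.258)\,\mathbf t^\dagger\mathbf b$ with $\mathbf b$ random. Keeping only the last field corresponds to $w\propto T^k$ and gives $2k/(2k+1)$.

| Rounds $k$ | 1 | 2 | 3 | 5 | 15 |
|---|---|---|---|---|---|
| Optimal transmission $\mathcal T_k^+$ | 2/3 | 4/5 | 0.884 | 0.943 | 0.991 |
| Plain iterated phase conjugation | 2/3 | 4/5 | 0.857 | 0.909 | 0.968 |
| Optimal leakage $\mathcal T_k^-/\delta$ | 1/3 | 1/6 | 1/10 | 1/21 | 1/136 |

*Table I. Thick-limit values from Eq. (4) and tabulated Legendre zeros.*

Reaching 99% takes exactly fifteen rounds, against fifty for plain iteration. Parallel shots do not help while $M=o(N)$. In particular, the value $2/3$ of Ref. [7] is a barrier for every preprogrammed measurement of $o(N)$ shots, even one that records both sides of the sample.

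We now include noise. Each shot is sent from one side, and the transmitted field is recorded with independent complex Gaussian noise of unit variance per channel. For ideal heterodyne detection of coherent light, the energy $\|\mathbf a\|^2$ of a shot is then its mean photon number. The numbers of shots and rounds are unrestricted. Only the total energy is limited, to

$$
\mathcal E=2\gamma N\ln(1/\delta).
\tag{5}
$$

Let $\mathcal T(\gamma)$ be the best average transmission over all such protocols as $N\to\infty$ (upper or lower limit). *In the thick limit,*

$$
\mathcal T(\gamma)=\delta^{\,1-\gamma+o(1)}\quad\text{for }0<\gamma<1,
\qquad
\mathcal T(\gamma)\to1\quad\text{for }\gamma>1 .
\tag{6}
$$

The medium thus stays opaque below $\mathcal E_c=2N\ln(L/l^*)$ and can be made transparent above it. Below threshold, each factor $e$ gained in transmission costs $2N$ photons.

The optimal rule resembles Oja's algorithm [20]. Keep a wavefront $\mathbf a_j$ on the left and a wavefront $\mathbf b_j^*$ on the right, both initially standard Gaussian. Send each with a small amplitude factor $\sqrt\varepsilon$, and add the phase-conjugated records to the stored wavefronts with weight $\sqrt\varepsilon$. With $\mathbf x_j=(\mathbf a_j,\mathbf b_j)$ and noise $\mathbf n_j$, the rule is

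$$
\mathbf x_{j+1}=\frac{\mathbf x_j+\sqrt\varepsilon\,\big(\sqrt\varepsilon\,\mathbf H\mathbf x_j+\mathbf n_j\big)}{\sqrt{1+\varepsilon}},
\qquad
\mathbf H=\begin{pmatrix}0&\mathbf t^\dagger\\ \mathbf t&0\end{pmatrix}.
\tag{7}
$$

The closed channels keep a constant power while the open ones grow exponentially. No protocol grows faster, because a shot brings information only in proportion to its transmitted energy, and the attainable transmission is limited by the information already gathered.

Recording the reflected fields as well cannot change this scaling. In that case, for every $N$, every protocol and every $0<\theta<1$,

$$
\langle\mathcal T\rangle\le\frac{g}{N(1-\theta)}\exp\!\left(\frac{4\mathcal E}{\theta N}\right).
\tag{8}
$$

The threshold can therefore fall by at most a factor of eight. By comparison, measuring $\mathbf t$ column by column leaves an error of operator norm $\simeq2N/\sqrt{\mathcal E}$, which is small only for $\mathcal E\gg N^2$.

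These results separate two requirements that are met together in Ref. [4]. Full transmission needs control of all the channels [5], but it does not need knowledge of the matrix that connects them. This matters when $N$ is large and the sample is fragile or slowly moving. Our analysis assumes complete control, a static lossless medium and additive noise. Equations (3), (4) and (6) are asymptotic and are not quantitative predictions for the 22-channel sample of Ref. [4]. We have not determined the sharp energy constant when reflected fields are also recorded.

In summary, a thick disordered medium can be opened with a number of shots that depends only on the desired transmission, or with an energy per channel that grows only logarithmically with its thickness. Both costs have been determined exactly in the thick limit. They provide benchmarks for wavefront shaping with light, sound and microwaves.

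---

## Supplemental Material

The $T_n$ are treated as deterministic. If they are random and independent of $\mathbf u,\mathbf v$, one conditions on them. In the optimality proofs we also condition on any random choices made by the protocol.

### I. Wavefronts accessible in $k$ rounds

This section proves Eq. (3). A shot $(\mathbf a,\mathbf b)$ has channel amplitudes $(\boldsymbol\xi,\boldsymbol\xi')=(\mathbf u^{\mathsf T}\mathbf a,\mathbf v^{\mathsf T}\mathbf b)$. By Eq. (1), its conjugated records, regarded as new incident waves, have amplitudes

$$
\big(-\mathbf y\boldsymbol\xi^*+\boldsymbol\tau\boldsymbol\xi'^*,\ \ \boldsymbol\tau\boldsymbol\xi^*+\mathbf y\boldsymbol\xi'^*\big).
\tag{S1}
$$

*New directions are random.* The first step adapts the reduction of Refs. [16,17] to the antilinear map (S1). We reveal $\mathbf u$ and $\mathbf v$ gradually. At each stage, $\mathbf u^{\mathsf T}$ is known on a subspace $E$ with image $F$. Given the past, it is a uniformly distributed isometry from $E^\perp$ to $F^\perp$. The same holds independently for $\mathbf v^{\mathsf T}$, with subspaces $E'$ and $F'$. By invariance of the Haar measure, this property survives when we reveal the image or the preimage of a vector determined by the past.

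In each round, we first reveal the images of the incident wavefronts. They determine the vectors (S1). We then reveal the preimages of those vectors, which are the conjugated records. Everything the experimenter knows is thus part of the past.

When the image of a wavefront is revealed, its component in $F^\perp$, if nonzero, has a uniform direction. On an enlarged probability space, this is the direction of the projection onto $F^\perp$ of a standard complex Gaussian vector $\mathbf z$ independent of the past. The image then lies in $F+\mathbb C\mathbf z$. Treating the final wavefront as one more incident wave, we obtain independent standard Gaussian vectors $\mathbf z_i$ on the left and $\mathbf z'_i$ on the right, with $i\le M+1$.

*Polynomial structure.* Let $\mathcal K_j$ be the space of vectors

$$
\sum_i\Big[A_i(\mathbf T)\mathbf z_i+\mathbf yB_i(\mathbf T)\mathbf z_i^*+\boldsymbol\tau C_i(\mathbf T)\mathbf z_i'^*+\boldsymbol\tau\mathbf yD_i(\mathbf T)\mathbf z_i'\Big],
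\tag{S2}
$$

where the complex polynomials satisfy

$$
2\deg A_i\le j,\qquad 2\deg B_i,\ 2\deg C_i\le j-1,\qquad 2\deg D_i\le j-2 .
$$

A negative bound means that the term is absent. Define $\mathcal K'_j$ by exchanging $\mathbf z$ and $\mathbf z'$. Since $\boldsymbol\tau^2=\mathbf T$ and $\mathbf y^2=1-\mathbf T$, the map (S1) sends $\mathcal K_j\times\mathcal K'_j$ into $\mathcal K_{j+1}\times\mathcal K'_{j+1}$. The new Gaussian vectors belong to $\mathcal K_0$ or $\mathcal K_0'$. By induction, $F\subset\mathcal K_j$ and $F'\subset\mathcal K_j'$ after round $j$. The final amplitude $\boldsymbol\xi$ therefore lies in $\mathcal K_k$.

*Uniform concentration.* Let $\mathbf c\in\mathbb C^d$, with $d=O(M)$, list the coefficients in (S2) for $j=k$. For fixed $\mathbf c$, the $\xi_n$ are independent Gaussian variables. A circular Gaussian variable is uncorrelated with its conjugate, so $\langle|\xi_n|^2\rangle=w_{\mathbf c}(T_n)$, where

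$$
w_{\mathbf c}=\sum_i\Big[|A_i|^2+(1-T)|B_i|^2+T|C_i|^2+T(1-T)|D_i|^2\Big].
\tag{S3}
$$

This polynomial has degree at most $k$ and is nonnegative on $[0,1]$. For $\|\mathbf c\|=1$ it is bounded above there, and $\int w_{\mathbf c}\,d\rho$ is bounded away from zero because $\rho$ has infinite support. Both bounds are independent of $M$.

For a continuous function $f$, consider the Hermitian form

$$
X_f(\mathbf c)=\frac1N\sum_nf(T_n)\big[|\xi_n|^2-w_{\mathbf c}(T_n)\big].
$$

For each unit $\mathbf c$ and small $\eta>0$, Bernstein's inequality gives $|X_f(\mathbf c)|\le\eta$ except with probability $2e^{-c_0\eta^2N}$, where $c_0$ depends only on $k$ and $f$. The supremum of a Hermitian form on the unit sphere is at most twice its maximum on a $1/4$-net, and such a net exists with at most $9^{2d}=e^{o(N)}$ points [21]. Hence $\sup_{\|\mathbf c\|=1}|X_f|\to0$ in probability.

Applying this to $f$ and to the constant function 1 gives

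$$
\int f\,d\mu_{\mathbf a}-\frac{\int fw_{\mathbf c}\,d\rho}{\int w_{\mathbf c}\,d\rho}\longrightarrow0
$$

uniformly in $\mathbf c$. The limit therefore holds however $\mathbf c$ depends on the data, which proves necessity.

*Converse.* By the Markov–Lukács theorem [22], every polynomial of degree at most $k$ that is nonnegative on $[0,1]$ has the form (S3) with a single index $i$.

Send a Gaussian wavefront from the left and repeatedly send back the conjugate of its reflection. After $j$ shots this gives $\pm\mathbf y^j\mathbf z$, with $\mathbf z$ conjugated for odd $j$. In parallel, transmit a Gaussian wavefront once from the right and then iterate reflections on the left. This gives $\pm\boldsymbol\tau\mathbf y^{j-1}\mathbf z'$, with the same conjugation rule. For $j\le k$, these vectors span all the terms of (S2) with a single index. The concentration estimate then gives Eq. (3), for any fixed $\mathbf u$ and $\mathbf v$.

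### II. Optimal transmission and reflection

This section proves Eq. (4). Write $\sigma_\delta=T\rho/\delta$. Its limit $\sigma$ in Eq. (2) is the law of $1-y^2$ with $y$ uniform on $[-1,1]$.

We use two classical quadrature rules on $[-1,1]$ [22,23]. Both have positive weights and are exact up to degree $2k+1$. The Gauss rule has its nodes at the zeros of $P_{k+1}$. The Lobatto rule has its nodes at the zeros of $P'_{k+1}$ and at $\pm1$, where each weight equals $2/[(k+1)(k+2)]$.

*Transmission.* For an unnormalized $w$,

$$
\mathcal T=\frac{\delta\int w\,d\sigma_\delta}{\int w\,d\rho}\le\frac{\int w\,d\sigma_\delta}{\int(w/T)\,d\sigma_\delta},
$$

with equality if $w(0)=0$. Normalize the maximizers by $\max_{[0,1]}w=1$, and extract a subsequence converging to some $w\ne0$ as $\delta\to0$. The last numerator tends to $\int w\,d\sigma$. Replacing $1/T$ by $1/(T+\eta)$ and then letting $\eta\to0$ shows that the last denominator has lower limit at least $\int(w/T)\,d\sigma$. This integral is infinite unless $w(0)=0$. We may thus take $w=Tf$, and

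$$
\lim_{\delta\to0}\,(1-\mathcal T_k^+)=\min_f\frac{\int_{-1}^1y^2f(1-y^2)\,dy}{\int_{-1}^1f(1-y^2)\,dy},
\tag{S4}
$$

where $f\ge0$ on $[0,1]$ and $\deg f\le k-1$.

Both integrands have degree at most $2k$. Apply the Gauss rule for odd $k$ and the Lobatto rule for even $k$. The ratio becomes a weighted mean of squared nodes, so it is at least $y_k^2$. Equality holds when $f$ vanishes at every node except $\pm y_k$. With $y^2=1-T$, this gives

$$
w=T\left[\frac{P_{k+1}(y)}{y^2-y_k^2}\right]^2\ (k\text{ odd}),\qquad
w=\left[\frac{T\,P'_{k+1}(y)}{y^2-y_k^2}\right]^2\ (k\text{ even}).
$$

These are single terms of type $C$ and $A$ in (S3). Each is generated by $k$ phase-conjugate passes through the sample, starting from the right for odd $k$ and from the left for even $k$.

*Reflection.* As $\delta\to0$, $\rho$ tends to a point mass at $T=0$. Hence $\delta/\mathcal T\to w(0)/\int w\,d\sigma$, uniformly over normalized $w$. Keeping only the endpoints in the Lobatto rule gives

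$$
\int w\,d\sigma=\frac12\int_{-1}^1w(1-y^2)\,dy\ \ge\ \frac{2\,w(0)}{(k+1)(k+2)} .
$$

Equality holds for $w=P'_{k+1}(y)^2$. This is a single term of type $A$ or $B$, generated by $k$ successive reflections.

### III. Transmission reached by the feedback rule

This section proves that Eq. (6) is attained. Fix $0<\varepsilon<1/10$ and put $\Lambda=\ln(1/\delta)$. The positive constants $c$ and $C$ may depend on $\varepsilon$ but not on $\delta$.

The eigenvalues of $\mathbf H$ are $\lambda=\pm\sqrt{T_n}$. Let $\nu$ be their limiting distribution. In the eigenbasis, the components of $\mathbf x_j$ are independent Gaussian variables with variances

$$
p_0=1,\qquad p_{j+1}(\lambda)=q(\lambda)p_j(\lambda)+\frac{\varepsilon}{1+\varepsilon},\qquad q(\lambda)=\frac{(1+\varepsilon\lambda)^2}{1+\varepsilon}.
$$

Both $q$ and $p_j$ are nondecreasing in $\lambda$. Set $W_j=\int p_j\,d\nu$. By the law of large numbers, step $j$ costs $2N\varepsilon W_j+o(N)$, and the transmission of $\mathbf a_j$ tends to $\int\lambda^2p_j\,d\nu/W_j$.

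Split $W_j$ into the contributions $W_j^{(1)},W_j^{(2)},W_j^{(3)}$ of the intervals $[-1,\varepsilon]$, $(\varepsilon,1-2\varepsilon]$ and $(1-2\varepsilon,1]$. Let $q_1=q(1-\varepsilon)$ and $q_2=q(1-2\varepsilon)$, so that $q_1>q_2>1$. For small $\delta$,

$$
W_j^{(1)}\le\frac1{1-3\varepsilon},\qquad
W_j^{(2)}\le C\delta q_2^{\,j},\qquad
W_j^{(3)}\ge c\,\delta q_1^{\,j},\qquad
W_{j+1}^{(3)}\ge q_2W_j^{(3)} .
\tag{S5}
$$

The first bound follows from the fixed point $1/(1-2\varepsilon-\varepsilon^3)$ of the recursion at $\lambda=\varepsilon$. The second uses $\nu(\lambda>\varepsilon)\le\delta/\varepsilon^2$. The third uses $\nu(\lambda\ge1-\varepsilon)\ge c\delta$, which follows from Eq. (2). The last is immediate from the recursion.

Stop at the first step $J$ at which either $W_J^{(3)}\ge1/\varepsilon$ or $J=J_0=\lfloor(1-4\varepsilon)\gamma\Lambda/\varepsilon\rfloor$. One step takes $W^{(3)}$ to at most $(1+\varepsilon)W^{(3)}+1$, so $W_J^{(3)}\le C$. By (S5),

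$$
\sum_{j\le J}W_j^{(3)}\le C,\qquad\delta q_1^J\le C,\qquad
\sum_{j\le J}W_j^{(2)}\le C\delta^{\,1-\ln q_2/\ln q_1}\longrightarrow0 .
$$

The limiting energy divided by $2N$ is therefore at most

$$
\frac{1-4\varepsilon}{1-3\varepsilon}\,\gamma\Lambda+C<\gamma\Lambda
$$

for small $\delta$. The protocol aborts if it would exceed its budget, an event of vanishing probability as $N\to\infty$.

For small $\delta$, the limiting transmission obeys

$$
\mathcal T\ge(1-2\varepsilon)^2\frac{W_J^{(3)}}{W_J^{(3)}+2},\qquad
W_J^{(3)}\ge\min\big\{1/\varepsilon,\ c\,\delta q_1^{J_0}\big\}.
$$

Since $\ln q_1=\varepsilon[1-O(\varepsilon)]$, we have $\delta q_1^{J_0}\ge c\,\delta^{1-\gamma+O(\varepsilon)}$. Letting $\delta\to0$ and then $\varepsilon\to0$ gives both lower bounds in Eq. (6).

### IV. Energy required by an arbitrary protocol

This section proves the upper bound in Eq. (6) for $\gamma<1$. The strategy of bounding the growth of information follows Ref. [15]. To obtain the sharp constant, we track the information about $\mathbf u$ and about $\mathbf v$ separately.

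*A moment bound.* Let $\mathbf e$ be uniform on the unit sphere of $\mathbb R^N$ ($\beta=1$) or $\mathbb C^N$ ($\beta=2$). For a diagonal matrix $0\le\mathbf D\le1$ and $0<\theta<1$,

$$
\big\langle e^{\beta N\theta\,\mathbf e^\dagger\mathbf D\mathbf e/2}\big\rangle
\le\prod_n(1-\theta D_n)^{-\beta/2}
\le\exp\frac{\beta\theta\,\mathrm{tr}\,\mathbf D}{2(1-\theta)} .
\tag{S6}
$$

The product is the same average with $\sqrt N\mathbf e$ replaced by a standard Gaussian vector. The first inequality is Jensen's, applied to the squared length of that vector.

*Energy as time.* Let $s\le s_*=\mathcal E/N$ be the energy spent so far, divided by $N$. Let $\mathbf x_s$ be the unit wavefront being sent, with $\alpha_s=1$ for a left shot and $\alpha_s=0$ for a right shot. The transmitted field is $\mathbf h_s=\mathbf t\mathbf x_s$ or $\mathbf t^{\mathsf T}\mathbf x_s$, and we set $m_s=\|\mathbf h_s\|^2\le1$. Consider

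$$
d\mathbf Y_s=\sqrt N\,\mathbf h_s\,ds+d\mathbf n_s,
$$

where $\mathbf n$ is a standard complex Brownian motion. The normalized increment of $\mathbf Y$ over one shot has exactly the law of that shot's record. We spend any leftover energy on the final wavefront and take $\mathbf x_{s_*}$ to be that wavefront, so $\mathcal T=m_{s_*}$.

Let $\mathbb P$ be the true law, to which unlabeled averages refer. Under a reference law $\mathbb Q$, $\mathbf Y$ is pure noise, independent of $\mathbf u$ and $\mathbf v$. Define $\mathbf h_s^u=\langle\mathbf h_s\,|\,\mathbf u,\mathbf Y_{\le s}\rangle$, define $\mathbf h_s^v$ likewise, and put

$$
K_s=\int_0^s\|\mathbf h\|^2,\qquad K_s^u=\int_0^s\|\mathbf h^u\|^2,\qquad K_s^v=\int_0^s\|\mathbf h^v\|^2 .
$$

The likelihood-ratio formula for a bounded signal in white noise [24] states that the density $Z_s^u$ of $\mathbb P$ relative to $\mathbb Q$, restricted to $(\mathbf u,\mathbf Y_{\le s})$, satisfies

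$$
\ln Z_s^u=NK_s^u+2\sqrt N\,\mathrm{Re}\int_0^s\mathbf h^{u\dagger}d\hat{\mathbf n},
$$

where $\hat{\mathbf n}$ is a Brownian motion under $\mathbb P$. The last term has variance at most $2Ns_*$.

Let $X\le1$ be a function of $(\mathbf u,\mathbf Y_{\le s})$ with $\langle e^{NX}\rangle_{\mathbb Q}\le e^{o(N)}$. Since $\langle e^{NX}/Z_s^u\rangle=\langle e^{NX}\rangle_{\mathbb Q}$, the inequalities of Markov and Chebyshev give

$$
\big\langle(X-K_s^u)_+\big\rangle=o(1).
\tag{S7}
$$

The same holds for $K^v_s$ with functions of $(\mathbf v,\mathbf Y_{\le s})$, and for $K_s$ with functions of $(\mathbf u,\mathbf v,\mathbf Y_{\le s})$. In this section, $o(1)$ refers to $N\to\infty$ and is uniform in $s$ and in the protocol.

*Information limits transmission.* Put $b=\delta/(1-\theta)$. During a left shot, $m_s=\|\boldsymbol\tau\mathbf u^{\mathsf T}\mathbf x_s\|^2$ does not involve $\mathbf v$. Under $\mathbb Q$, the vector $\mathbf u^{\mathsf T}\mathbf x_s$ is uniform given $\mathbf Y$. Apply (S6) and (S7) to $X=\alpha_s\theta(m_s-b)$, and argue symmetrically for right shots:

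$$
\big\langle\alpha_s[\theta(m_s-b)-K_s^u]_+\big\rangle+\big\langle(1-\alpha_s)[\theta(m_s-b)-K_s^v]_+\big\rangle=o(1).
\tag{S8}
$$

*A shot reveals little about its own side.* During a left shot, let $\mathbf e$ be the unit vector along $\mathbf h_s^u$, chosen arbitrarily if that vector vanishes. Set $\omega_s=|\mathbf e^\dagger\mathbf h_s|^2/m_s$, with $\omega_s=0$ if $m_s=0$. Jensen's inequality gives

$$
\|\mathbf h_s^u\|^2\le\langle\omega_sm_s\,|\,\mathbf u,\mathbf Y_{\le s}\rangle,\qquad
\|\mathbf h_s^v\|^2\le\langle m_s\,|\,\mathbf v,\mathbf Y_{\le s}\rangle .
\tag{S9}
$$

For right shots, exchange $\mathbf u$ and $\mathbf v$ in the definition of $\omega_s$ and in (S9).

Under $\mathbb Q$, the direction of $\mathbf h_s=\mathbf v\boldsymbol\tau\mathbf u^{\mathsf T}\mathbf x_s$ is uniform given $(\mathbf u,\mathbf Y)$, and these variables determine $\mathbf e$. The first inequality in (S6), with $\mathbf D$ a rank-one projector, gives $\langle e^{N\omega_s/2}\rangle_{\mathbb Q}\le2$. By (S7),

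$$
\big\langle(\omega_s-2K_s)_+\big\rangle=o(1).
\tag{S10}
$$

*Comparison equations.* Fix $0<\eta<1$. Define $A_s$ and $B_s$ by $A_0=B_0=b$ and

$$
\theta\dot A=\eta\alpha A+(1-\alpha)B,\qquad
\theta\dot B=\alpha A+\eta(1-\alpha)B .
\tag{S11}
$$

They depend only on the records. To bound them, consider the continuously differentiable function

$$
\Phi=\ln\max(A,B)+\frac{\min(A,B)}{2\max(A,B)} .
$$

By symmetry, suppose that $\varrho=B/A\le1$. Then $\theta\dot\Phi=\tfrac12+\eta(1-\varrho/2)$ if $\alpha=1$, and $\theta\dot\Phi=\varrho-\varrho^2/2+\eta\varrho/2$ if $\alpha=0$. Both are at most $\tfrac12+\eta$. For every sequence of sides and every $s\le s_*=2\gamma\ln(1/\delta)$, it follows that

$$
\max(A_s,B_s)\le\frac{\sqrt e}{1-\theta}\,\delta^{\,1-\gamma(1+2\eta)/\theta}.
\tag{S12}
$$

Choose $\eta$ and $1-\theta$ small enough that this exponent is positive. Let $\bar m=\alpha A+(1-\alpha)B$. For small $\delta$, (S12) implies $\int_0^{s_*}\bar m\le\eta/2$.

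*Conclusion.* Put $\Delta(s)=\langle(m_s-\bar m_s)_+\rangle$ and $I(s)=\int_0^s\Delta$. Then $\langle(K_s-\eta/2)_+\rangle\le I(s)$, and (S10) gives

$$
\langle(\omega_s-\eta)_+\rangle\le2I(s)+o(1).
$$

By (S11), $\theta\dot A$ equals $\eta\bar m$ during left shots and $\bar m$ during right shots. Moreover, $\omega m-\eta\bar m\le(\omega-\eta)_++(m-\bar m)_+$. Since $\bar m$ and $\alpha$ depend only on the records, (S9) and Jensen's inequality yield

$$
\big\langle(\|\mathbf h_s^u\|^2-\theta\dot A_s)_+\big\rangle\le\Delta(s)+2I(s)+o(1).
$$

Integration gives

$$
\big\langle[K_s^u-\theta(A_s-b)]_+\big\rangle\le(1+2s_*)I(s)+o(1),
$$

and the same bound holds with $K^v$ and $B$. Combining these bounds with (S8), we find

$$
\theta\Delta(s)\le2(1+2s_*)\int_0^s\Delta+o(1).
$$

Grönwall's lemma gives $\Delta(s_*)=o(1)$. Hence $\limsup_{N\to\infty}\langle\mathcal T\rangle$ is bounded by the right side of (S12). As $\eta$ and $1-\theta$ are arbitrarily small, Eq. (6) follows.

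### V. Recording both sides of the sample

This section proves Eq. (8). We keep the clock of Sec. IV. Now $\mathbf x_s\in\mathbb C^{2N}$ is a unit vector with channel amplitudes $(\boldsymbol\xi,\boldsymbol\xi')$, and the signal is $\mathbf S\mathbf x_s$. Define

$$
m_s=\boldsymbol\xi^\dagger\mathbf T\boldsymbol\xi+\boldsymbol\xi'^\dagger\mathbf T\boldsymbol\xi',
$$

so that again $\mathcal T=m_{s_*}$.

Under the reference law $\mathbb Q$, replace $\mathbf S$ by the perfect mirror $\mathbf S_0=\mathrm{diag}(-\mathbf u\mathbf u^{\mathsf T},\mathbf v\mathbf v^{\mathsf T})$. Equation (1) gives

$$
\|(\mathbf S-\mathbf S_0)\mathbf x_s\|^2=\sum_n2\big(1-\sqrt{1-T_n}\big)\big(|\xi_n|^2+|\xi_n'|^2\big)\le2m_s .
$$

By Girsanov's theorem, the relative entropy up to time $s$ satisfies $D(\mathbb P\|\mathbb Q)\le2N\int_0^s\langle m\rangle$.

The mirror is unchanged when $\mathbf u$ and $\mathbf v$ are multiplied on the right by real orthogonal matrices. Under $\mathbb Q$, we may therefore rotate $\boldsymbol\xi$ and $\boldsymbol\xi'$ by Haar orthogonal matrices without changing the law of $m_s$. Splitting them into real and imaginary parts expresses $m_s$ as a convex combination of four terms $\mathbf e^{\mathsf T}\mathbf T\mathbf e$, each with $\mathbf e$ uniform on the real sphere. Convexity of the exponential and (S6) give

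$$
\ln\big\langle e^{N\theta m_s/2}\big\rangle_{\mathbb Q}\le\frac{\theta g}{2(1-\theta)} .
$$

The entropy inequality $\langle X\rangle\le D(\mathbb P\|\mathbb Q)+\ln\langle e^X\rangle_{\mathbb Q}$, applied to $X=N\theta m_s/2$, now yields

$$
\langle m_s\rangle\le\frac{g}{N(1-\theta)}+\frac4\theta\int_0^s\langle m\rangle .
$$

Grönwall's lemma gives Eq. (8).
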